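\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{sett}[lemma]{Setting}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Optimal strong convergence rates for full-discrete approximations\\
of stochastic Kuramoto--Sivashinsky equations\\ with unbounded multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
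We prove that an explicit space-time discrete scheme for stochastic Kuramoto--Sivashinsky
equations converges with polynomial rates in every $L^p(\Omega)$. The multiplicative noise
need be neither bounded nor of trace class. For space-time white noise with a linearly growing
coefficient the rates are $3/2$ in space and $3/8$ in time, and both are optimal.
Conservative white noise and some superlinearly growing coefficients are covered as well.
The proof rests on exponential moment estimates for the exact solution which are produced by
the nonlinearity and are false for the linear equation.
\end{abstract}

{\small\noindent\emph{AMS subject classification:} 60H15; 60H35; 65C30.\\
\emph{Keywords and phrases:} stochastic Kuramoto--Sivashinsky equations, strong convergence
rates, exponential moments, space-time white noise, exponential Euler approximations.}

\section{Introduction}

The Kuramoto--Sivashinsky equation describes flame fronts, thin liquid films, and eroding
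surfaces, and it is a standard model of spatio-temporal chaos. Its stochastic version is one of
four families of equations for which Hutzenthaler \& Link \cite{HL} pose the problem of proving
strong convergence rates, on the whole probability space, for explicit full-discrete schemes
under multiplicative noise. They treat stochastic Burgers equations with bounded trace-class
noise. For the Kuramoto--Sivashinsky equation we are not aware of a polynomial strong rate, for
any scheme, when the noise coefficient grows linearly or when the noise is white in space.
The following theorem gives the optimal rates in the presence of both difficulties.

\begin{theorem}\label{thm:intro}
Let $H=L^2((0,1);\R)$, $T\in(0,\infty)$, $\lambda\in\R$, let $e_k=\sqrt2\sin(k\pi(\cdot))$, $k\in\N$,
let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$, let $A$ be the
self-adjoint operator on $H$ with $Ae_k=-(k\pi)^4e_k$, let $\xi\in D((-A)^{3/8})$, let
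$F(x)=-\lambda x''-\frac12(x^2)'$, let $\sigma\in C^2(\R,\R)$ have bounded first and second
derivatives, and let $W$ be an $\mathrm{Id}_H$-cylindrical Wiener process with respect to a normal
filtration. For $N,n\in\N$ let $t_k=kT/n$ and $Y^{N,n}_0=P_N\xi$, and for $t\in(t_k,t_{k+1}]$ let
\begin{equation}\label{eq:introscheme}
\begin{split}
Y^{N,n}_t={}&e^{(t-t_k)A}Y^{N,n}_{t_k}+\1_{\{\|Y^{N,n}_{t_k}\|_H\le \min\{N,n\}\}}
\Big(\int_{t_k}^te^{(t-s)A}P_NF(Y^{N,n}_{t_k})\ud s\\
&\qquad+e^{(t-t_k)A}P_N\big[\sigma(Y^{N,n}_{t_k})\,P_N(W_t-W_{t_k})\big]\Big).
\end{split}
\end{equation}
Then there is a unique adapted $H$-valued process $X$ with continuous sample paths such that
\begin{equation}\label{eq:introX}
X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\ud s+\int_0^te^{(t-s)A}\sigma(X_s)\ud W_s,\qquad t\in[0,T],
\end{equation}
and for every $p\in(0,\infty)$ there exists $C\in\R$ such that for all $N,n\in\N$
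\begin{equation}\label{eq:introrate}
\sup_{t\in[0,T]}\Big(\E\big[\|X_t-Y^{N,n}_t\|_H^p\big]\Big)^{1/p}\le C\big(N^{-3/2}+n^{-3/8}\big).
\end{equation}
\end{theorem}

\noindent Theorem~\ref{thm:intro} is contained in Theorem~\ref{thm:exp} and
Corollary~\ref{cor:examples}(ii).

Equation \eqref{eq:introX} is the mild form of
\[
\partial_tX+\partial_x^4X+\lambda\,\partial_x^2X+X\partial_xX=\sigma(X)\dot W,
\qquad X=\partial_x^2X=0\ \text{ at }x\in\{0,1\},
\]
with space-time white noise $\dot W$. Other interval lengths, positive viscosities, and nonzero
coefficients of the nonlinearity reduce to this form by scaling. The choice $\sigma(y)=y$ is
allowed. Nothing is assumed to be small, and $N$ and $n$ are not coupled. The indicator in
\eqref{eq:introscheme} guards against the divergence of moments known for Euler schemes with
superlinear coefficients \cite{HJK}. The noise increments need no further taming. As in
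\cite{HL}, the projections $P_N$ are taken to be evaluated exactly. With $n=N^4$ the scheme uses
$K=N^5$ Gaussian random variables and has an error of order $K^{-3/10}$. Neither exponent in
\eqref{eq:introrate} can be improved by a method which uses the same Galerkin space and the same
Wiener increments (Proposition~\ref{prop:lower}).

Our general result, Theorem~\ref{thm:main}, also covers periodic solutions with zero mean. It
applies to locally Lipschitz, possibly nonlocal noise coefficients which grow like
$\|x\|_H^\theta$ and have roughness $\alpha\in[0,3/2]$, provided that $\theta+\alpha/4<6/5$
(Setting~\ref{set:1}). The three main cases are as follows.
\begin{center}
\begin{tabular}{l|c|c|c|c}
noise & $\alpha$ & growth & rate in space & rate in time\\\hline
trace class & $0$ & $\theta<6/5$ & $2$ & $1/2$\\
space-time white & $1/2$ & $\theta<43/40$ & $3/2$ & $3/8$\\
derivative of space-time white & $3/2$ & $\theta<33/40$ & $1/2$ & $1/8$
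\end{tabular}
\end{center}
The last row includes the equation for the slope in the noisy Kuramoto--Sivashinsky model of
surface growth \cite{CL}. We do not claim that the number $6/5$ is optimal. It cannot be
replaced by a number larger than $3/2$, because solutions may then explode
(Proposition~\ref{prop:explosion}).

Without global monotonicity, Euler approximations can fail to have any polynomial rate even if
the coefficients are smooth and bounded \cite{HHJ}. The usual route to positive results is the
perturbation theory of Hutzenthaler \& Jentzen \cite{HJ}, combined with exponential moments
obtained from the energy. This is the route of \cite{HL}, and it is the reason why the noise is
bounded there. For stochastic Burgers equations with additive noise, strong rates were proved in
\cite{HJLP} for trace-class noise and recently in \cite{CS,LS} for white and rougher noise.
Higher rates in probability for such equations are obtained in \cite{DGK}. For two-dimensional
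Navier--Stokes equations with linearly growing noise, the mean-square rates of Bessaih \& Millet
\cite{BM} are logarithmic. Well-posedness of stochastic Kuramoto--Sivashinsky equations is studied
in \cite{DE,WCD}. Hutzenthaler, Jentzen \& Salimova \cite{HJS} prove strong convergence, without
a rate, of an explicit scheme under additive space-time white noise. Closest to the present
article is the work of Nguyen \& Vo \cite{NV} on an implicit finite element scheme with spatially
regular multiplicative noise. They obtain strong rates for bounded coefficients and rates in
probability for unbounded ones.

The energy cannot give exponential moments under linearly growing noise. It does not see the
term $X\partial_xX$, and without this term the noise $X\ud\beta$, with a scalar Brownian motion
$\beta$, makes $\|X_t\|_H$ lognormal. We use instead that $X\partial_xX$ damps large solutions at
a quadratic rate. In deterministic theory this effect was found by Giacomelli \& Otto \cite{GO};
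see also \cite{Otto}. The underlying identity, \eqref{eq:interaction} below, is a form of the
div-curl or interaction identity of Tartar and Varadhan; see \cite{DOW,GP}. We turn it into the
cubic Lyapunov function
\[
V(x)=\Gamma\,(1+\|x\|_H^2)^{3/2}-\tfrac12\int(\partial^{-1}x)\,x^2 .
\]
It\^o's formula for $V$ is not available for white noise. We therefore cut time into random
intervals. An interval which starts at a state of size $R$ has length of order at most $R^{-m}$,
with $m>8/5$. On such an interval errors grow by at most a constant factor, and the solution
stays close to the deterministic flow. The Lyapunov function shows, roughly, that remaining at
size $R$ for one unit of time has probability at most $\exp(-cR^\kappa)$, where
$\kappa=4-2\theta-\alpha/2$. If $\kappa>m$, the number of intervals has exponential moments of
every order, and the rates follow. Controlling a Gronwall factor by counting random intervals is
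an idea familiar from rough path theory \cite{CLL}. We stop the scheme when it leaves a
neighbourhood of the exact solution, in the spirit of \cite{HMS}, so that no exponential moments
of the scheme are needed. As a by-product we obtain exponential moment bounds for $X$ which are
uniform in time and in the initial value (Theorem~\ref{thm:exp}).

Section~\ref{sec:2} contains estimates for stochastic convolutions and the Lyapunov function.
Section~\ref{sec:3} proves global existence and the exponential moment estimates.
Section~\ref{sec:4} gives a perturbation estimate for the scheme, and Section~\ref{sec:5} contains
the convergence rates and the lower bounds. We write $\|\cdot\|_{L^p}$ for the norm in
$L^p(\Omega)$, and $a\lesssim b$ for $a\le Cb$. In Sections~\ref{sec:2} and~\ref{sec:3} the
constants $c,C>0$ depend only on the parameters $\lambda,L,\alpha,\theta,m$ of
Setting~\ref{set:1}, unless stated otherwise. Later they may also depend on $T$, $\xi$, the
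exponents under consideration, and the constants in the hypotheses, but never on $N$, $n$, or $t$.

\section{Estimates for stochastic convolutions and a cubic Lyapunov function}\label{sec:2}

Lemmas~\ref{l:semigroup} and~\ref{l:max} collect standard smoothing estimates in the form we
need. Lemma~\ref{l:lyap} constructs the Lyapunov function, and Lemma~\ref{l:det} applies it to
the deterministic equation on a short time interval.

\begin{sett}\label{set:1}
Let $\lambda\in\R$, $L\in(0,\infty)$, $\alpha\in[0,\frac32]$, and $\theta\in[0,\infty)$ satisfy
$\theta+\frac\alpha4<\frac65$, let $\kappa=4-2\theta-\frac\alpha2\in(\frac85,4]$, and let
$m\in(\frac85,\kappa)$. Let $\T=\R/2\mathbb{Z}$ carry the Lebesgue measure normalized to mass one.
Let $(H,\langle\cdot,\cdot\rangle,\|\cdot\|)$ be either the space of odd functions or the space of
functions with mean zero in $L^2(\T;\R)$. Let $(e_k)_{k\in\N}$ be the trigonometric orthonormal
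basis of $H$, with $-e_k''=\omega_k^2e_k$ and $\omega_k\in\pi\N$, and let $P_N$ be the orthogonal
projection onto the span of $\{e_k\colon\omega_k\le\pi N\}$. Let $H_r$, $r\in\R$, be the associated
Sobolev spaces with norms $\|x\|_r=\|(-\partial^2)^{r/2}x\|$. Let $A=-\partial^4$, $S_t=e^{tA}$, and
\[
\rho(x)=(1+\|x\|^2)^{1/2},\qquad F(x)=-\lambda x''-\tfrac12(x^2)'\in H_{-2},\qquad x\in H .
\]
Let $U$ be a separable Hilbert space, let $W$ be an $\mathrm{Id}_U$-cylindrical Wiener process with
respect to a normal filtration $(\mathcal F_t)_{t\ge0}$, and let $\xi\in H$. For $b\in L(U,H_{-2})$
let
\[
|b|_\alpha=\sup_{N\in\N}N^{-\alpha}\|P_Nb\|_{HS(U,H)},
\]
and let $B\colon H\to L(U,H_{-2})$ satisfy for all $x,y\in H$ that
\begin{equation}\label{eq:B}
|B(x)|_\alpha\le L\rho(x)^\theta,\qquad
|B(x)-B(y)|_\alpha\le L\big(\rho(x)+\rho(y)\big)^{2(2-\alpha)/5}\|x-y\| .
\end{equation}
\end{sett}

Restriction to $(0,1)$ identifies the space of odd functions isometrically with the space $H$ of
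Theorem~\ref{thm:intro}. We use freely that $\|x\|\le\|x\|_2$, that $\|x\|_1^2\le\|x\|\|x\|_2$, and
Agmon's inequalities
\begin{equation}\label{eq:agmon}
\|x\|_{L^\infty(\T)}\lesssim\|x\|^{3/4}\|x\|_2^{1/4},\qquad
\|x'\|_{L^\infty(\T)}\lesssim\|x\|^{1/4}\|x\|_2^{3/4}.
\end{equation}

\begin{lemma}\label{l:semigroup}
Assume Setting~\ref{set:1}. Then there exists $C_0\in\R$ such that for all $t>0$, $K\ge1$,
$x,y\in H$, and $b\in L(U,H_{-2})$
\begin{gather}
\|S_t(F(x)-F(y))\|\le C_0\big(t^{-1/2}+t^{-3/8}(\|x\|+\|y\|)\big)\|x-y\|,\label{eq:SF}\\
\|S_tb\|_{HS(U,H)}\le C_0t^{-\alpha/4}|b|_\alpha,\qquad
\|(K^2-\partial^2)^{-1}b\|_{HS(U,H)}\le C_0K^{\alpha-2}|b|_\alpha .\label{eq:SB}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|S_t\partial^2\|_{L(H)}\le t^{-1/2}$,
$|\langle(x^2-y^2)',e_k\rangle|\le\sqrt2\,\omega_k\|x+y\|\|x-y\|$, and
$\sum_k\omega_k^2e^{-2t\omega_k^4}\lesssim t^{-3/4}$. This gives \eqref{eq:SF}. Next let $\mu$ be a
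Fourier multiplier with $|\mu(\omega)|\le\min\{1,K^2\omega^{-2}\}$ and let $N=\lceil K\rceil$. Since
$\alpha<2$,
\[
\|\mu b\|_{HS}^2\le\|P_Nb\|_{HS}^2+\sum_{j\ge0}2^{-4j}\|P_{2^{j+1}N}b\|_{HS}^2
\lesssim K^{2\alpha}|b|_\alpha^2 .
\]
This applies to $K^2(K^2-\partial^2)^{-1}$, and to $S_t$ with $K=t^{-1/4}$ if $t\le1$. For $t>1$ use
$\|S_{t-1}\|_{L(H)}\le e^{1-t}$. Lemma~\ref{l:semigroup} is proved.
\end{proof}

For the rest of the article we fix $\delta_*\in(0,1]$ such that
\begin{equation}\label{eq:deltastar}
\lambda^2\delta_*\le\tfrac18,\qquad C_0\big(2\delta_*^{1/2}+10\delta_*^{5/8}\big)\le\tfrac12 .
\end{equation}
We use the Burkholder--Davis--Gundy (BDG) inequality for continuous Hilbert-space-valued
martingales in the form $\|M_t\|_{L^p}\le C\sqrt p\,\|\langle M\rangle_t^{1/2}\|_{L^p}$, $p\ge2$, with a
universal constant $C$; see \cite{CK,KS}. The next lemma follows from the factorization method
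of \cite{DKZ}.

\begin{lemma}\label{l:max}
Assume Setting~\ref{set:1}, let $\tau$ be a finite stopping time, let $h\in(0,\infty)$ be
$\mathcal F_\tau$-measurable, let $b$ be a predictable $L(U,H_{-2})$-valued process, and let
$p\ge32$. Then $z_t=\int_\tau^tS_{t-s}b_s\ud W_s$ satisfies
\[
\E\Big[\sup_{t\in[\tau,\tau+h]}\|z_t\|^p\,\Big|\,\mathcal F_\tau\Big]
\le(Cp)^{p/2}\,h^{p(2-\alpha)/4}\;
\E\Big[\frac1h\int_\tau^{\tau+h}|b_s|_\alpha^p\ud s\,\Big|\,\mathcal F_\tau\Big],
\]
and it has continuous paths on $[\tau,\tau+h]$ if the right-hand side is finite.
\end{lemma}

\begin{proof}
After shifting time and conditioning we may take $\tau=0$ and $h$ deterministic. Let
$\gamma=\frac1{16}$ and $y_s=\int_0^s(s-u)^{-\gamma}S_{s-u}b_u\ud W_u$. Then
$z_t=\frac{\sin(\pi\gamma)}\pi\int_0^t(t-s)^{\gamma-1}S_{t-s}y_s\ud s$. H\"older's inequality gives
continuity and $\sup_{t\le h}\|z_t\|^p\le C^ph^{\gamma p-1}\int_0^h\|y_s\|^p\ud s$. Since
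$2\gamma+\frac\alpha2\le\frac78$, the BDG inequality, \eqref{eq:SB}, and Young's convolution
inequality give
\begin{align*}
\int_0^h\E\|y_s\|^p\ud s
&\le(Cp)^{p/2}\,\E\int_0^h\Big(\int_0^s(s-u)^{-2\gamma-\alpha/2}|b_u|_\alpha^2\ud u\Big)^{p/2}\ud s\\
&\le(Cp)^{p/2}h^{(1-2\gamma-\alpha/2)p/2}\,\E\int_0^h|b_u|_\alpha^p\ud u .
\end{align*}
The two bounds together prove Lemma~\ref{l:max}.
\end{proof}

Compose $F$ and $B$ with the radial projection onto a ball of $H$. By Lemmas~\ref{l:semigroup}
and~\ref{l:max}, the contraction principle applies to the resulting equation. Letting the radius
grow, we obtain in the usual way a unique maximal adapted continuous $H$-valued solution
$(X_t)_{t<\zeta}$ of
\begin{equation}\label{eq:X}
X_t=S_t\xi+\int_0^tS_{t-s}F(X_s)\ud s+\int_0^tS_{t-s}B(X_s)\ud W_s ,
\end{equation}
with $\sup_{t<\zeta}\|X_t\|=\infty$ on $\{\zeta<\infty\}$. From now on $X$ denotes this solution.

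The next lemma is the only source of nonlinear damping in this article.

\begin{lemma}\label{l:lyap}
Assume Setting~\ref{set:1}. Then there exists $V\in C^2(H,\R)$, with gradient $G$, such that for
all $x\in H$
\begin{equation}\label{eq:Vbounds}
\rho(x)^3\le V(x)\lesssim\rho(x)^3,\quad \|G(x)\|\lesssim\rho(x)^2,\quad
\|D^2V(x)\|\lesssim\rho(x),\quad \|G(x)\|_2\lesssim\rho(x)\|x\|_2,
\end{equation}
and for all $x\in H_4$
\begin{equation}\label{eq:Vdrift}
\langle G(x),Ax+F(x)\rangle\le C-\tfrac1{16}\big(\rho(x)^4+\rho(x)\|x\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial^{-1}$ denote the antiderivative with mean zero. For $x\in H$ put
$\varphi=\partial^{-1}x$ and $I(x)=\frac12\int_\T\varphi x^2$. Since
$\|\varphi\|_{L^\infty(\T)}\lesssim\|x\|$, the function $I$ is a bounded cubic form on $H$. Its gradient
\[
g=\varphi x-\tfrac12\partial^{-1}\big(x^2-\|x\|^2\big)
\]
has mean zero and is odd if $x$ is odd, so it lies in $H$. For $x\in H_2$ we compute
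\[
g'=\varphi x'+\tfrac12x^2+\tfrac12\|x\|^2,\qquad g''=\varphi x''+2xx' .
\]
By \eqref{eq:agmon}, $\|xx'\|\lesssim\|x\|^{5/4}\|x\|_2^{3/4}\le\|x\|\|x\|_2$. Hence
$\|g\|_2\lesssim\|x\|\|x\|_2$. Moreover $\int_\T\varphi x^2x'=-\frac13\int_\T x^4$, and therefore
\begin{equation}\label{eq:interaction}
\big\langle g,-\tfrac12(x^2)'\big\rangle=\tfrac12\int_\T x^2g'=\tfrac1{12}\int_\T x^4+\tfrac14\|x\|^4 .
\end{equation}
Choose $C_1$ such that $|I(x)|\le C_1\rho(x)^3$ and
$|\langle g,Ax-\lambda x''\rangle|\le C_1\rho(x)\|x\|_2^2$ for all $x\in H_4$. Put $\Gamma=1+C_1$ and
$V=\Gamma\rho^3-I$. Then $G(x)=3\Gamma\rho(x)x-g$, and \eqref{eq:Vbounds} holds. Using
$\langle x,(x^2)'\rangle=0$ and \eqref{eq:interaction} we get
\begin{align*}
\langle G(x),Ax+F(x)\rangle
&\le3\Gamma\rho(x)\big(|\lambda|\|x\|\|x\|_2-\|x\|_2^2\big)+C_1\rho(x)\|x\|_2^2-\tfrac14\|x\|^4\\
&\le-\Gamma\rho(x)\|x\|_2^2+\tfrac94\Gamma\lambda^2\rho(x)^3-\tfrac14\|x\|^4 .
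\end{align*}
As $\|x\|^4\ge\frac12\rho(x)^4-1$, this implies \eqref{eq:Vdrift} and proves Lemma~\ref{l:lyap}.
\end{proof}

It is classical that for every $x\in H$ the equation $\partial_tv=Av+F(v)$, $v_0=x$, has a unique
mild solution $v\in C([0,\infty);H)$, which is smooth for $t>0$; see, e.g., \cite{Temam}.

\begin{lemma}\label{l:det}
Assume Setting~\ref{set:1}, let $x\in H$, $R=\rho(x)$, $h\in(0,\delta_*R^{-8/5}]$, let $v$ be the
solution of $\partial_tv=Av+F(v)$ with $v_0=x$, and let
$d=\big(R^3+\frac1h\int_0^h\|v_t\|_2^2\ud t\big)^{1/2}$. Then
\[
\sup_{t\le h}\|v_t\|\le2R,\qquad\|v_h\|_2\lesssim d,\qquad V(v_h)\le V(x)-cRhd^2+C .
\]
\end{lemma}

\begin{proof}
The energy identity $\frac{\mathrm d}{\mathrm dt}\|v\|^2=-2\|v\|_2^2+2\lambda\|v\|_1^2$ gives
\begin{equation}\label{eq:energy}
-3\|v\|_2^2-\lambda^2\|v\|^2\le\tfrac{\mathrm d}{\mathrm dt}\|v\|^2\le-\|v\|_2^2+\lambda^2\|v\|^2 .
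\end{equation}
By \eqref{eq:deltastar} we obtain $\|v_t\|^2+\int_0^t\|v_s\|_2^2\ud s\le2R^2$ for $t\le h$. This proves
the first claim and shows that $hd^2\le3R^2$.

Since $\langle v'',(vv')''\rangle=\frac52\int_\T v'(v'')^2$, we have
$\frac{\mathrm d}{\mathrm dt}\|v\|_2^2\le(\lambda^2+5\|v'\|_{L^\infty(\T)})\|v\|_2^2$. By \eqref{eq:agmon} and
H\"older's inequality,
\[
\int_0^h\|v_t'\|_{L^\infty(\T)}\ud t\lesssim R^{1/4}h^{5/8}\Big(\int_0^h\|v_t\|_2^2\ud t\Big)^{3/8}
\lesssim Rh^{5/8}\le1 .
\]
Thus $\|v_h\|_2^2\lesssim\|v_t\|_2^2$ for all $t\in(0,h]$. Averaging over $t$ proves the second claim.

In view of \eqref{eq:Vdrift}, the third claim follows once we show that
\begin{equation}\label{eq:diss}
\int_0^h\big(\rho(v_t)^4+\rho(v_t)\|v_t\|_2^2\big)\ud t\ge cRhd^2 .
\end{equation}
This is clear if $\rho(v_t)\ge R/2$ for all $t\le h$. Otherwise let $t_1$ be the first time at which
$\rho(v_t)=R/2$. The left inequality in \eqref{eq:energy} gives
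$\frac34R^2\le3\int_0^{t_1}\|v_t\|_2^2\ud t+\frac14R^2$. Hence the left-hand side of \eqref{eq:diss} is
at least $R^3/12\ge Rhd^2/36$. Lemma~\ref{l:det} is proved.
\end{proof}

\section{Exponential moment estimates for stochastic Kuramoto--Sivashinsky equations}\label{sec:3}

In this section we divide time into random intervals adapted to the size of $X$.
Lemma~\ref{l:step} is an exponential moment estimate for one interval. Theorem~\ref{thm:exp}
iterates it. The theorem yields global existence, a tail bound for the number of intervals, and
exponential moments of $X$.

\begin{sett}\label{set:2}
Assume Setting~\ref{set:1} and let $\delta\in(0,\delta_*]$. Let $\tau_0=0$, and for $j\in\N_0$ let
\[
R_j=\rho(X_{\tau_j}),\qquad h_j=\delta R_j^{-m},\qquad
\tau_{j+1}=\min\big\{\tau_j+h_j,\ \inf\{t\ge\tau_j\colon\|X_t\|\ge4R_j\}\big\}.
\]
Let $\E_j$ and $\P_j$ denote expectation and probability conditional on $\mathcal F_{\tau_j}$.
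\end{sett}

The $\tau_j$ are stopping times with $\tau_j<\tau_{j+1}<\zeta$, and $\|X_t\|\le4R_j$ for
$t\in[\tau_j,\tau_{j+1}]$.

\begin{lemma}\label{l:step}
Assume Setting~\ref{set:2}. Then there exist $\eps_0,c,C>0$, independent of $\xi$ and $\delta$, such
that $\Psi_j=\eps_0V(X_{\tau_j})^{(\kappa-1)/3}$ satisfies for all $j\in\N_0$ and $t>0$
\begin{gather}
\E_j\big[e^{\Psi_{j+1}-\Psi_j}\big]\le\exp\big(C-c\,\delta R_j^{\kappa-m}\big),\label{eq:step}\\
\P_j(\tau_{j+1}-\tau_j<t)\le CR_j^7\,t^4\qquad\text{on }\{t\le h_j\}.\label{eq:short}
\end{gather}
\end{lemma}

\begin{proof}
We shift time so that $\tau_j=0$, and write $x=X_{\tau_j}$, $R=R_j$, $h=h_j$, and
$\eta=\tau_{j+1}-\tau_j$. Let $v$ and $d$ be as in Lemma~\ref{l:det}. Put
\[
z_t=\int_0^tS_{t-s}\1_{\{s\le\eta\}}B(X_s)\ud W_s,\qquad z^*=\sup_{t\le h}\|z_t\|,
\]
\[
\chi=1+\frac{\|(R^{1/2}-\partial^2)^{-1}z_h\|}{R^{\theta+(\alpha-2)/4}\,h^{1/2}}
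+\frac{z^*}{R^\theta h^{(2-\alpha)/4}} .
\]
The integrand satisfies $|\1_{\{s\le\eta\}}B(X_s)|_\alpha\lesssim R^\theta$. By the BDG inequality,
\eqref{eq:SB} with $K=R^{1/4}$, and Lemma~\ref{l:max}, we have $\E_j[\chi^p]\le(Cp)^{p/2}$ for all
$p\ge32$. Hence
\begin{equation}\label{eq:chi}
\E_j\big[e^{c\chi^2}\big]\le C .
\end{equation}
Since $h\le R^{-8/5}$ and $\alpha\le\frac32$,
\begin{equation}\label{eq:zstar}
\big(R+hR^{11/4}\big)(z^*)^2\le R^{2\theta}\big(R^{-3/5+4\alpha/5}+R^{-9/20+4\alpha/5}\big)\chi^2
\le2R^{2\theta+\alpha/2}\chi^2=2R^{4-\kappa}\chi^2 .
\end{equation}
For $t\le\eta$ we have
\begin{equation}\label{eq:Xminusv}
X_t-v_t=z_t+\int_0^tS_{t-s}\big(F(X_s)-F(v_s)\big)\ud s
\end{equation}
and $\|X_t\|+\|v_t\|\le6R$. So \eqref{eq:SF} and \eqref{eq:deltastar} give
\begin{equation}\label{eq:close}
\sup_{t\le\eta}\|X_t-v_t\|\le2\sup_{t\le\eta}\|z_t\|\le2z^* .
\end{equation}
If $\eta<h$, then $\|X_\eta-v_\eta\|\ge2R$ and thus $\sup_{t\le\eta}\|z_t\|\ge R$. Lemma~\ref{l:max} with
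$p=32$ and Markov's inequality bound the left-hand side of \eqref{eq:short} by
$CR^{32(\theta-1)}t^{8(2-\alpha)}$. This proves \eqref{eq:short}.

We claim that
\begin{equation}\label{eq:Vstep}
V(X_\eta)-V(x)\le-cR^4h+CR^{4-\kappa}\chi^2 .
\end{equation}
If $\eta<h$, then $V(X_\eta)+R^4h\lesssim R^3\le R(z^*)^2$, and \eqref{eq:Vstep} follows from
\eqref{eq:zstar}. Now let $\eta=h$ and write $G=G(v_h)$. By Taylor's formula, \eqref{eq:Vbounds},
\eqref{eq:close}, and Lemma~\ref{l:det},
\begin{equation}\label{eq:taylor}
V(X_h)-V(x)\le-cRhd^2+C+\langle G,X_h-v_h\rangle+CR(z^*)^2 .
\end{equation}
Moreover $\|G\|\lesssim R^2$, $\|G\|_2\lesssim Rd$, and $d\ge R^{3/2}$. We insert \eqref{eq:Xminusv} into
the inner product. For the noise, $\|(R^{1/2}-\partial^2)G\|\lesssim Rd$ gives
\[
|\langle G,z_h\rangle|\lesssim Rd\cdot R^{\theta+(\alpha-2)/4}h^{1/2}\chi
=(Rhd^2)^{1/2}\big(R^{4-\kappa}\chi^2\big)^{1/2}.
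\]
For the drift, \eqref{eq:agmon} gives
$\|(S_tG)'\|_{L^\infty(\T)}\lesssim R^{1/2}(Rd)^{3/4}\le R^{7/8}d$ for all $t\ge0$. Therefore
\begin{align*}
\Big|\int_0^h\langle S_{h-s}G,F(X_s)-F(v_s)\rangle\ud s\Big|
&\lesssim h\big(\|G\|_2+R\cdot R^{7/8}d\big)z^*\\
&\lesssim hR^{15/8}d\,z^*=(Rhd^2)^{1/2}\big(hR^{11/4}(z^*)^2\big)^{1/2}.
\end{align*}
We apply Young's inequality to these two bounds and use half of the negative term in
\eqref{eq:taylor} for absorption. Then \eqref{eq:zstar}, $d^2\ge R^3$, and $R^{4-\kappa}\chi^2\ge1$
yield \eqref{eq:Vstep}.

Finally let $\gamma=(\kappa-1)/3\in(0,1]$. The function $y\mapsto y^\gamma$ is concave, and
$V(x)^{\gamma-1}$ is comparable to $R^{\kappa-4}$. So \eqref{eq:Vstep} implies
\[
V(X_\eta)^\gamma-V(x)^\gamma\le-c\,\delta R^{\kappa-m}+C\chi^2 .
\]
For small $\eps_0$, \eqref{eq:step} now follows from \eqref{eq:chi}. Lemma~\ref{l:step} is proved.
\end{proof}

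The next theorem is the main result of this section. The convergence rates depend on the fact
that $K$ in item (i) is arbitrary.

\begin{theorem}\label{thm:exp}
Assume Setting~\ref{set:2}. Then $\zeta=\infty$ almost surely, and the following hold.
\begin{enumerate}
\item[(i)] For every $K\ge0$ there exists $a\ge0$, depending on $K$ and $\delta$ but not on $\xi$,
such that $\P(\tau_j\le T)\le e^{\Psi_0+aT-Kj}$ for all $j\in\N_0$ and $T>0$.
\item[(ii)] There exists $\eps>0$, independent of $\xi$, such that for all $T>0$
\[
\E\Big[\exp\Big(\eps\sup_{t\in[0,T]}\|X_t\|^{\kappa-1}\Big)\Big]<\infty
\qquad\text{and}\qquad
\sup_{\xi\in H}\,\sup_{t\ge1}\,\E\Big[\exp\Big(\eps\sup_{s\in[t,t+1]}\|X_s\|^{\kappa-1}\Big)\Big]<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $K\ge0$. Since $\kappa>m$, \eqref{eq:step} provides $\bar R$ such that
$\E_j[e^{\Psi_{j+1}-\Psi_j+K}]\le1$ on $\{R_j>\bar R\}$. On $\{R_j\le\bar R\}$ the variable
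$\Psi_{j+1}$ is bounded by a constant. By \eqref{eq:short}, $\E_j[e^{-a(\tau_{j+1}-\tau_j)}]$ tends to
zero as $a\to\infty$, uniformly on this event and in $j$. Hence for large $a$ the sequence
\begin{equation}\label{eq:supermart}
\exp\big(\Psi_j+Kj-a\tau_j\big),\qquad j\in\N_0,
\end{equation}
is a supermartingale. As $\Psi_j\ge0$, item (i) follows. In particular $\tau_j\to\infty$ almost
surely, and so $\zeta=\infty$.

For item (ii) take $\delta=\delta_*$ and $K=0$. Recall that $\Psi_j$ is comparable to
$R_j^{\kappa-1}$ and that $\|X\|\le4R_j$ on $[\tau_j,\tau_{j+1}]$. The maximal inequality for
\eqref{eq:supermart} therefore gives for all $i\in\N_0$ and $y>0$
\begin{equation}\label{eq:maxineq}
\P_i\Big(\sup_{t\in[\tau_i,\tau_i+T]}\|X_t\|>y\Big)\le\exp\big(CR_i^{\kappa-1}+aT-cy^{\kappa-1}\big).
\end{equation}
With $i=0$ this proves the first bound in (ii).

For the second bound let $R$ be large. On $\{R_j>R\}$ we have
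$R^\kappa(\tau_{j+1}-\tau_j)\le\delta_*R_j^{\kappa-m}$. So \eqref{eq:step} shows that
\begin{equation}\label{eq:high}
\E_j\big[\exp\big(\Psi_{j+1}-\Psi_j+cR^\kappa(\tau_{j+1}-\tau_j)\big)\big]\le1\qquad\text{on }\{R_j>R\},
\end{equation}
with $c>0$ independent of $R$. Let $j_k=\min\{j\colon R_j\le2^kR\}$ for $k\in\N_0$. Then
$j_{k+1}\le j_k$, and $j_k=0$ for all large $k$. We apply \eqref{eq:high}, with $2^kR$ in place of $R$,
between the indices $j_{k+1}$ and $j_k$. Optional stopping, Fatou's lemma, and downward induction on
$k$ show that $j_k<\infty$ almost surely and that
\[
\E\big[\exp\big(c(2^kR)^\kappa(\tau_{j_k}-\tau_{j_{k+1}})\big)\big]\le\exp\big(C(2^kR)^{\kappa-1}\big).
\]
Hence there is a constant $C_2$ such that
$\P(\tau_{j_k}-\tau_{j_{k+1}}>C_2/(2^kR))\le\exp(-(2^kR)^{\kappa-1})$. For $R\ge2C_2$, summation over
$k$ gives $\P(\tau_{j_0}>1)\lesssim\exp(-R^{\kappa-1})$. Now apply \eqref{eq:maxineq} at the index $j_0$,
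with $T=2$ and $y=C_3R$ for a large constant $C_3$. We obtain
\[
\P\Big(\sup_{s\in[1,2]}\|X_s\|>C_3R\Big)\lesssim\exp(-R^{\kappa-1})
\]
for all large $R$, uniformly in $\xi$. This is the claim for $t=1$. For $t>1$ apply the same
argument to $X_{t-1+\cdot}$ conditionally on $\mathcal F_{t-1}$. Theorem~\ref{thm:exp} is proved.
\end{proof}

For example, every globally Lipschitz $B\colon H\to HS(U,H)$ is admissible with $\alpha=0$ and
$\theta=1$. Then $\E[e^{\eps\|X_t\|}]$ is bounded uniformly in $t\ge1$ and $\xi\in H$, however large
the Lipschitz constant is.

\section{A perturbation estimate for truncated exponential Euler approximations}\label{sec:4}

We compare the scheme $Y$ with a process $\bar X$ which is obtained by inserting the exact solution
into the scheme. Lemma~\ref{l:cons} estimates $X-\bar X$ and uses only polynomial moments of $X$.
Proposition~\ref{prop:pert} estimates $\bar X-Y$ up to a stopping time and uses
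Theorem~\ref{thm:exp}(i).

\begin{sett}\label{set:3}
Assume Setting~\ref{set:1}, let $T\in(0,\infty)$, and assume that $\xi\in H_{2-\alpha}$. Let $Q_N$,
$N\in\N$, be orthogonal projections in $U$ such that for every $p\ge2$
\begin{equation}\label{eq:Q}
\sup_{N\in\N}\ N^{4-2\alpha}\sum_{k\colon\omega_k\le\pi N}\omega_k^{-4}
\sup_{t\in[0,T]}\big\|(1-Q_N)B(X_t)^*e_k\big\|_{L^p}^2<\infty ,
\end{equation}
where $B(x)^*e_k\in U$ represents the functional $u\mapsto\langle B(x)u,e_k\rangle$. For $N,n\in\N$ let
\[
M=\min\{N,n\},\qquad\cE=N^{\alpha-2}+n^{(\alpha-2)/4},
\]
let $\fl s$ be the largest multiple of $T/n$ not exceeding $s$, and let $Y=Y^{N,n}$ and $\bar X$ be
the continuous processes on $[0,T]$ given by
\begin{align*}
Y_t&=S_tP_N\xi+\int_0^t\1_{\{\|Y_{\fl s}\|\le M\}}
\big(S_{t-s}P_NF(Y_{\fl s})\ud s+S_{t-\fl s}P_NB(Y_{\fl s})Q_N\ud W_s\big),\\
\bar X_t&=S_tP_N\xi+\int_0^t\big(S_{t-s}P_NF(X_{\fl s})\ud s+S_{t-\fl s}P_NB(X_{\fl s})Q_N\ud W_s\big).
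\end{align*}
\end{sett}

Condition \eqref{eq:Q} concerns only the truncation of the noise. It holds trivially for
$Q_N=\mathrm{Id}_U$, and we verify it for projections of finite rank in
Corollary~\ref{cor:examples}.

\begin{lemma}\label{l:cons}
Assume Setting~\ref{set:3} and let $p\ge2$, $\beta\in(0,1)$. Then for all $t,t'\in[0,T]$
\begin{gather}
\|(1-P_N)X_t\|_{L^p}\lesssim N^{\alpha-2},\qquad
\|X_t-X_{t'}\|_{L^p}\lesssim|t-t'|^{(2-\alpha)/4},\label{eq:reg}\\
\|X_t-\bar X_t\|_{L^p}\lesssim\cE,\qquad
\Big\|\sup_{s\in[0,T]}\|X_s-\bar X_s\|\Big\|_{L^p}\lesssim\cE^{1-\beta}.\label{eq:cons}
\end{gather}
The bounds \eqref{eq:reg} do not require \eqref{eq:Q}.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:exp}, $\Xi=\sup_{t\le T}\rho(X_t)$ has moments of all orders. Both $X$ and $\bar X$
are of the form $S_t\xi'+\int_0^tS_{t-s}f_s\ud s+\int_0^tS_{t-s}b_s\ud W_s$, where
$\|\xi'\|_{2-\alpha}\le\|\xi\|_{2-\alpha}$ and, by Lemma~\ref{l:semigroup},
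\[
\|S_{u/2}f_s\|\lesssim u^{-1/2}\,\Xi^2,\qquad\|S_{u/2}b_s\|_{HS}\lesssim u^{-\alpha/4}\,\Xi^\theta,
\qquad u\in(0,T].
\]
Moreover $\|(1-P_N)S_{u/2}\|_{L(H)}\le e^{-uN^4}$ and $\|(1-S_h)S_{u/2}\|_{L(H)}\lesssim\min\{1,h/u\}$.
The BDG and Minkowski inequalities now give
\[
\|(1-P_N)X_t\|_{L^p}\lesssim N^{\alpha-2}+\int_0^\infty u^{-1/2}e^{-uN^4}\ud u
+\Big(\int_0^\infty u^{-\alpha/2}e^{-2uN^4}\ud u\Big)^{1/2}\lesssim N^{\alpha-2}.
\]
In the same way, for $Z\in\{X,\bar X\}$ and $h=|t-t'|$,
\begin{equation}\label{eq:incr}
\begin{split}
\|Z_t-Z_{t'}\|_{L^p}&\lesssim h^{(2-\alpha)/4}+\int_0^\infty u^{-1/2}\min\{1,\tfrac hu\}\ud u
+\Big(\int_0^\infty u^{-\alpha/2}\min\{1,\tfrac hu\}^2\ud u\Big)^{1/2}\\
&\lesssim h^{(2-\alpha)/4}.
\end{split}
\end{equation}
This proves \eqref{eq:reg}. Next we write
\begin{align*}
X_t-\bar X_t={}&(1-P_N)X_t+\int_0^tS_{t-s}P_N\big(F(X_s)-F(X_{\fl s})\big)\ud s\\
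&+\int_0^tS_{t-\fl s}P_N\big(B(X_s)-B(X_{\fl s})\big)\ud W_s
+\int_0^t(1-S_{s-\fl s})S_{t-s}P_NB(X_s)\ud W_s\\
&+\int_0^tS_{t-\fl s}P_NB(X_{\fl s})(1-Q_N)\ud W_s .
\end{align*}
The first three terms are $O(\cE)$ in $L^p$ by \eqref{eq:reg} (with $2p$ in place of $p$),
\eqref{eq:B}, Lemma~\ref{l:semigroup}, and H\"older's inequality. The fourth term is bounded by the
square root in \eqref{eq:incr} with $h=T/n$. The squared $L^p$-norm of the last term is at most a
constant times
\[
\sum_{k\colon\omega_k\le\pi N}\int_0^te^{-2(t-s)\omega_k^4}
\big\|(1-Q_N)B(X_{\fl s})^*e_k\big\|_{L^p}^2\ud s\lesssim N^{2\alpha-4},
\]
by \eqref{eq:Q}. This proves the first bound in \eqref{eq:cons}. Together with \eqref{eq:incr} it
shows that the increments of $X-\bar X$ are $O(\cE^{1-\beta}|t-t'|^{\beta/8})$ in every $L^p$.
Kolmogorov's continuity criterion gives the second bound, and Lemma~\ref{l:cons} is proved.
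\end{proof}

\begin{prop}\label{prop:pert}
Assume Setting~\ref{set:3}, let $w=\bar X-Y$, and let
\[
\vartheta=T\wedge\inf\Big\{t\in[0,T]\colon
\max\big\{\|w_t\|,\ \|X_t-\bar X_t\|,\ \|X_t-X_{\fl t}\|\big\}\ge1\ \text{ or }\ \|X_t\|\ge M-2\Big\}.
\]
Then $\big\|\sup_{t\le\vartheta}\|w_t\|\big\|_{L^p}\lesssim\cE$ for every $p\ge2$.
\end{prop}

\begin{proof}
Let $\beta=(5m-8)/40>0$ and $p\ge\max\{32,m/\beta\}$. We use the stopping times of
Setting~\ref{set:2}, with $\delta$ to be chosen below, and put
$w_j^*=\sup_{t\le\tau_j\wedge\vartheta}\|w_t\|$. Then $w_0^*=0$ and $w_j^*\le1$.

Let $s\in I_j=[\tau_j\wedge\vartheta,\tau_{j+1}\wedge\vartheta)$. By the definition of $\vartheta$ we have
$\|Y_{\fl s}\|\le\|X_{\fl s}\|+2\le M$, so the indicator in the scheme equals one. Also
$\|X_{\fl s}\|$ and $\|Y_{\fl s}\|$ are at most $\|X_s\|+3\le7R_j$, and
\begin{equation}\label{eq:Delta}
\Delta_s:=\|X_{\fl s}-Y_{\fl s}\|\le w_{j+1}^*+\|X_{\fl s}-\bar X_{\fl s}\| .
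\end{equation}
On $\{\tau_j<\vartheta\}$ and for $t$ in the closure of $I_j$ we therefore have
\[
w_t=S_{t-\tau_j}w_{\tau_j}+\int_{\tau_j}^tS_{t-s}P_N\big(F(X_{\fl s})-F(Y_{\fl s})\big)\ud s
+\int_{\tau_j}^tS_{t-s}b_s\ud W_s ,
\]
where $b_s=\1_{I_j}(s)S_{s-\fl s}P_N(B(X_{\fl s})-B(Y_{\fl s}))Q_N$. By \eqref{eq:B},
$|b_s|_\alpha\lesssim\1_{I_j}(s)R_j^{2(2-\alpha)/5}\Delta_s$. We estimate the first integral by
\eqref{eq:SF} and H\"older's inequality, and the second by Lemma~\ref{l:max}. This gives
\begin{equation}\label{eq:blockest}
\E\big[(w_{j+1}^*)^p\big]\lesssim\E\big[(w_j^*)^p\big]
+\E\Big[\frac{\Theta_j^p}{h_j}\int_{I_j}\Delta_s^p\ud s\Big]
\end{equation}
with a constant independent of $\delta$ and $j$, where
\[
\Theta_j=h_j^{1/2}+R_jh_j^{5/8}+R_j^{2(2-\alpha)/5}h_j^{(2-\alpha)/4}\le3\delta^{1/8}R_j^{-\beta}.
\]
By the choice of $p$ we have $\Theta_j^p\le3^p\delta$ and $\Theta_j^p/h_j\le3^p$. The interval $I_j$ has
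length at most $h_j$. Inserting \eqref{eq:Delta} into \eqref{eq:blockest} and using \eqref{eq:cons},
we obtain
\[
\E\big[(w_{j+1}^*)^p\big]\le C_4\Big(\E\big[(w_j^*)^p\big]+\delta\,\E\big[(w_{j+1}^*)^p\big]+\cE^p\Big),
\]
where $C_4$ does not depend on $\delta$, $j$, $N$, or $n$. Choose $\delta=\min\{\delta_*,1/(2C_4)\}$. By
induction there is a constant $C_5\ge1$ such that $\|w_j^*\|_{L^p}\le C_5^j\cE$ for all $j$. Since
$\sup_{t\le\vartheta}\|w_t\|\le\sum_{j\ge0}\1_{\{\tau_j\le T\}}w_{j+1}^*$, H\"older's inequality gives
\[
\Big\|\sup_{t\le\vartheta}\|w_t\|\Big\|_{L^{p/2}}\le\cE\sum_{j\ge0}C_5^{j+1}\,\P(\tau_j\le T)^{1/p}.
\]
The series converges by Theorem~\ref{thm:exp}(i) with $K=p\log(2C_5)$. As $p$ can be taken
arbitrarily large, Proposition~\ref{prop:pert} is proved.
\end{proof}

\section{Strong convergence rates for stochastic Kuramoto--Sivashinsky equations}\label{sec:5}

Theorem~\ref{thm:main} removes the stopping time from Proposition~\ref{prop:pert} and gives the
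general error estimate. Corollary~\ref{cor:examples} applies it to pointwise noise coefficients.
Proposition~\ref{prop:lower} shows that the rates for white noise are optimal, and
Proposition~\ref{prop:explosion} shows that a growth restriction is necessary.

\begin{theorem}\label{thm:main}
Assume Setting~\ref{set:3} and let $p\in[2,\infty)$, $\beta\in(0,1)$. Then there exists $C\in\R$ such
that for all $N,n\in\N$
\begin{align*}
\sup_{t\in[0,T]}\big\|X_t-Y^{N,n}_t\big\|_{L^p}&\le C\big(N^{\alpha-2}+n^{(\alpha-2)/4}\big),\\
\Big\|\sup_{t\in[0,T]}\big\|X_t-Y^{N,n}_t\big\|\Big\|_{L^p}&\le C\big(N^{\alpha-2}+n^{(\alpha-2)/4}\big)^{1-\beta}.
\end{align*}
\end{theorem}

\begin{proof}
Note that $M^{-2}\le\cE\le2M^{-1/8}$. Let $w$ and $\vartheta$ be as in Proposition~\ref{prop:pert}. On
$\{\vartheta<T\}$ at least one of the four random variables
\[
\sup_{t\le\vartheta}\|w_t\|,\qquad\sup_{t\le T}\|X_t-\bar X_t\|,\qquad
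\sup_{t\le T}\|X_t-X_{\fl t}\|,\qquad\frac1M\Big(2+\sup_{t\le T}\|X_t\|\Big)
\]
is at least one. Each of them is $O(M^{-1/16})$ in every $L^q$. This follows, in turn, from
Proposition~\ref{prop:pert}, from \eqref{eq:cons}, from \eqref{eq:reg} and Kolmogorov's criterion, and
from Theorem~\ref{thm:exp}. Markov's inequality gives $\P(\vartheta<T)\lesssim M^{-q}$ for every $q>0$.

Because of the indicator in the scheme, Lemmas~\ref{l:semigroup} and~\ref{l:max} yield
$\|\sup_{t\le T}\|Y_t\|\|_{L^{2p}}\lesssim M^2$. By H\"older's inequality,
\[
\Big\|\1_{\{\vartheta<T\}}\sup_{t\le T}\|X_t-Y_t\|\Big\|_{L^p}
\lesssim M^2\,\P(\vartheta<T)^{1/(2p)}\lesssim M^{-2}\le\cE .
\]
On $\{\vartheta=T\}$ we have $\|X_t-Y_t\|\le\|X_t-\bar X_t\|+\sup_{s\le\vartheta}\|w_s\|$. Now
\eqref{eq:cons} and Proposition~\ref{prop:pert} prove Theorem~\ref{thm:main}.
\end{proof}

In the next corollary we identify the odd functions with $L^2((0,1);\R)$, so that
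$e_k=\sqrt2\sin(k\pi(\cdot))$ and $\omega_k=k\pi$. We denote by $\Pi_N$ the orthogonal projection in
this space onto the span of $\cos(k\pi(\cdot))$, $0\le k\le N$.

\begin{corollary}\label{cor:examples}
Let $H=U=L^2((0,1);\R)$, let $\sigma\colon\R\to\R$ be globally Lipschitz continuous, and assume one
of the following.
\begin{enumerate}
\item[(i)] $\alpha=0$ and $B(x)u=\sigma(x)\sum_iq_i\langle u,e_i\rangle e_i$, where $\sum_iq_i^2<\infty$.
Moreover $Q_N=P_{K(N)}$, where $\sum_{i>K(N)}q_i^2\le N^{-4}$.
\item[(ii)] $\alpha=\frac12$, $B(x)u=\sigma(x)u$, $Q_N=P_N$, and $\sigma\in C^2(\R,\R)$ has a bounded
second derivative.
\item[(iii)] $\alpha=\frac32$, $B(x)u=(\sigma(x)u)'$, $Q_N=\Pi_N$, and
$\sup_{y\in\R}(1+|y|)^{-4/5}|\sigma(y)|<\infty$.
\end{enumerate}
Then for all $\lambda\in\R$, $T\in(0,\infty)$, and $\xi\in H_{2-\alpha}$ the hypotheses of
Setting~\ref{set:3} are satisfied. In particular, the error bound of Theorem~\ref{thm:main} is
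$N^{-2}+n^{-1/2}$ in case (i), $N^{-3/2}+n^{-3/8}$ in case (ii), and $N^{-1/2}+n^{-1/8}$ in case (iii).
\end{corollary}

\begin{proof}
In case (i), $\|B(x)\|_{HS}^2\le2\|\sigma(x)\|^2\sum_iq_i^2$. In cases (ii) and (iii), $B(x)^*e_k$
equals $\sigma(x)e_k$ and $-\sigma(x)e_k'$, respectively. Hence
\[
\|P_NB(x)\|_{HS}^2=\sum_{k\le N}\|B(x)^*e_k\|^2\lesssim N^{2\alpha}\|\sigma(x)\|^2 .
\]
The same bounds hold for differences. So \eqref{eq:B} holds with $\theta=1$ in cases (i) and (ii).
By Jensen's inequality it holds with $\theta=\frac45$ in case (iii). The values of
$\theta+\frac\alpha4$ are $1$, $\frac98$, and $\frac{47}{40}$, and all of them are smaller than $\frac65$.

It remains to check \eqref{eq:Q}. In case (i) it follows from
$\|(1-Q_N)B(x)^*e_k\|^2\le2N^{-4}\|\sigma(x)\|^2$. For the other cases we use that
\begin{equation}\label{eq:jackson}
\|(1-\Pi_N)f\|\le N^{-1}\|f'\|,\qquad\|(1-P_N)g\|\le N^{-1}\|(1-\Pi_N)g'\|
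\end{equation}
for $f\in H^1(0,1)$ and $g\in H^1_0(0,1)$. Fix $t\in[0,T]$ and $k\le N$, and write $x=X_t$. The estimates
below are uniform in $t$ and hold for every $p\ge2$.

In case (ii), a dyadic decomposition and \eqref{eq:reg} show that $\|x\|_1$, $\|(1-P_N)x\|_1$, and
$\|P_Nx\|_2$ are of order $1$, $N^{-1/2}$, and $N^{1/2}$ in $L^p$. Let $g=\sigma(x)e_k\in H^1_0(0,1)$ and
$f=\sigma'(x)(P_Nx)'e_k+\sigma(x)e_k'$. Then
\[
\|g'-f\|\lesssim\|(1-P_N)x\|_1,\qquad\|f'\|\lesssim(1+\|x\|_1)\big(\|P_Nx\|_2+k^2\big),
\]
where we used $\|(P_Nx)'\|_{L^\infty(0,1)}\lesssim\|P_Nx\|_2$. By \eqref{eq:jackson},
$\|(1-P_N)g\|_{L^p}\lesssim N^{-3/2}+k^2N^{-2}$. Since
$\sum_{k\le N}k^{-4}(N^{-3}+k^4N^{-4})\lesssim N^{-3}$, condition \eqref{eq:Q} holds.

In case (iii), \eqref{eq:reg} shows that $\|(1-P_N)x\|$ and $\|P_Nx\|_1$ are of order $N^{-1/2}$ and
$N^{1/2}$ in $L^p$. We compare $\sigma(x)e_k'$ with $f=\sigma(P_Nx)e_k'\in H^1(0,1)$. By
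\eqref{eq:jackson},
\[
\big\|(1-\Pi_N)(\sigma(x)e_k')\big\|_{L^p}\lesssim kN^{-1/2}+k^2N^{-1}.
\]
Since $\sum_{k\le N}k^{-4}(k^2N^{-1}+k^4N^{-2})\lesssim N^{-1}$, condition \eqref{eq:Q} holds again.
Corollary~\ref{cor:examples} is proved.
\end{proof}

The following lower bounds adapt the argument of Davie \& Gaines \cite{DG} for the stochastic
heat equation. They apply, for instance, to $\sigma(y)=(1+y^2)^{1/2}$ in case (ii).

\begin{prop}\label{prop:lower}
Assume case (ii) or (iii) of Corollary~\ref{cor:examples}, let $\xi\in H_{2-\alpha}$, and assume that
$\inf_{y\in\R}|\sigma(y)|>0$. Then there exists $c>0$ such that for all sufficiently large $N$ and $n$
\begin{enumerate}
\item[(a)] every $P_N(H)$-valued random variable $Z$ satisfies $\|X_T-Z\|_{L^2}\ge cN^{\alpha-2}$, and
\item[(b)] every $H$-valued random variable $Z$ which is measurable with respect to the
$\sigma$-field generated by $W_{kT/n}$, $k\le n$, satisfies $\|X_T-Z\|_{L^2}\ge cn^{(\alpha-2)/4}$.
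\end{enumerate}
\end{prop}

\begin{proof}
We have $\|B(x)^*e_k\|^2\ge ck^{2\alpha-1}$ for all $x$ and $k$. Apply $1-P_N$ to \eqref{eq:X} at time
$T$. As in the proof of Lemma~\ref{l:cons}, the first two terms are $O(N^{-2})$ in $L^2$. By It\^o's
isometry, the third term has second moment at least $c\sum_{k>N}k^{2\alpha-5}\ge cN^{2\alpha-4}$. Since
$\alpha>0$, this proves (a).

For (b) let $h=T/n$ and $b=B(X_{T-h})$. Let $\mathcal G$ be generated by $\mathcal F_{T-h}$ and
$W_T-W_{T-h}$. By Lemma~\ref{l:semigroup} and \eqref{eq:reg},
\[
\|X_T-S_hX_{T-h}-J\|_{L^2}\lesssim h^{1/2}+h^{(2-\alpha)/2},\qquad
\text{where }J=\int_{T-h}^TS_{T-s}b\ud W_s .
\]
With $\bar S=\frac1h\int_0^hS_u\ud u$ we have $J-\E[J|\mathcal G]=\int_{T-h}^T(S_{T-s}-\bar S)b\ud W_s$. If
$1\le h\omega_k^4\le16$, then the squared distance in $L^2(0,h)$ from $u\mapsto e^{-u\omega_k^4}$ to the
constant functions is at least $ch$. Hence, for small $h$,
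\[
\big\|J-\E[J|\mathcal G]\big\|_{L^2}^2\ge ch\sum_{k\colon1\le h\omega_k^4\le16}k^{2\alpha-1}\ge ch^{1-\alpha/2}.
\]
Both $Z$ and $S_hX_{T-h}$ are $\mathcal G$-measurable, and
$\frac{2-\alpha}4<\min\{\frac12,\frac{2-\alpha}2\}$. This gives (b) and proves
Proposition~\ref{prop:lower}.
\end{proof}

Our last result shows that the damping by the nonlinearity can be overcome by noise of growth
$3/2$. The coefficient below satisfies \eqref{eq:B} with $\alpha=0$ and $\theta=\frac32$, so the
maximal solution of \eqref{eq:X} is defined as before.

\begin{prop}\label{prop:explosion}
Let $H=U$ be the space of odd functions, let $\lambda\in\R$, and let $B(x)=b\,\rho(x)^{3/2}P_3$ with a
sufficiently large $b>0$. Then $\E[\zeta]\le1$ for every $\xi\in H$.
\end{prop}

\begin{proof}
The process $y=P_3X$ takes values in $\R^3$. Its drift is bounded by $C\rho(X)^2$, with $C$
independent of $b$, and its diffusion matrix is $b\,\rho(X)^{3/2}\mathrm{Id}$. The function
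$f=\rho^{-1/2}$ on $\R^3$ satisfies $|\nabla f|\le\rho^{-3/2}$ and $\Delta f\le-\frac14\rho^{-5/2}$. Since
$1\le\rho(y)\le\rho(X)$, the drift of $f(y)$ in It\^o's formula is at most
\[
C\rho(X)^2\rho(y)^{-3/2}-\tfrac{b^2}8\rho(X)^3\rho(y)^{-5/2}
\le\big(C-\tfrac{b^2}8\big)\rho(X)^3\rho(y)^{-5/2}\le-1
\]
if $b^2\ge8(C+1)$. As $0\le f\le1$, localization and monotone convergence give $\E[\zeta]\le1$.
Proposition~\ref{prop:explosion} is proved.
\end{proof}

\end{document}
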